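# A direct proof of the evolution variational inequality for infinite interacting Brownian motions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suzuki showed that, under a finite-particle approximation hypothesis, the time-marginal law of reversible infinite interacting Brownian motions is the gradient flow of the relative entropy in the sense of the evolution variational inequality (EVI). We give a short proof. The log-Harnack inequality and the integrated maximum principle, applied to the same test function, yield an integrated EVI. No Cheeger energy, gradient estimate or action estimate along curves of measures is needed. The argument also covers the bulk and soft-edge Dyson Brownian motions.

## 1. Introduction

### 1.1. Overview

Since Jordan–Kinderlehrer–Otto [JKO98], diffusion equations have been studied as Wasserstein gradient flows of the entropy. Suzuki [S] carried this description, in its EVI form, to infinite interacting particle systems. The setting is delicate because the natural distance between two configurations is typically infinite, and its balls typically have measure zero.

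We reprove the main theorem of [S] using only inequalities between test functions, which are insensitive to these features. No result of [S] is used.

### 1.2. Main result in particular cases

Let $\Upsilon$ be the space of locally finite point measures on $\mathbb R^n$ with the vague topology. Let $\Upsilon^k$ be its $k$-particle part, and let $\gamma_A$ be the restriction of $\gamma$ to $A$. Define
$$d(\gamma,\eta)^2=\inf\Big\{\sum_i|x_i-y_i|^2:\ \gamma=\sum_i\delta_{x_i},\ \eta=\sum_i\delta_{y_i}\Big\}\in[0,\infty],$$
and let $W$ be the $L^2$-transportation extended distance on $\mathcal P(\Upsilon)$ built from $d$.

Fix $\mu\in\mathcal P(\Upsilon)$ and write $\mathcal H=\mathcal H(\cdot\mid\mu)$ for the relative entropy. We use three sets of measures:

- $\mathscr D(\mathcal H)=\{\mathcal H<\infty\}$;
- its $W$-closure $\overline{\mathscr D(\mathcal H)}$;
- the set $\mathcal P_e$ of measures at finite $W$-distance from $\mathscr D(\mathcal H)$.

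A $W$-continuous curve $(\sigma_t)_{t>0}\subset\mathscr D(\mathcal H)$ *solves* $\mathsf{EVI}_K$ if
$$\frac12\frac{\mathrm d^+}{\mathrm dt}W(\sigma_t,\nu)^2+\frac K2W(\sigma_t,\nu)^2\le\mathcal H(\nu)-\mathcal H(\sigma_t)\tag{1.1}$$
for all $t>0$ and all $\nu\in\mathscr D(\mathcal H)$ at finite distance from it. Here $\mathrm d^+/\mathrm dt$ is the upper right Dini derivative. The curve *starts at* $\sigma$ if $W(\sigma_t,\sigma)\to0$ as $t\downarrow0$.

**Theorem A** ([S, Thm. A]). *Let $\mu=\mathsf{sine}_2$ or $\mathsf{Airy}_2$. For $\sigma\in\mathscr D(\mathcal H)$, let $\mathcal T_t\sigma$ be the law at time $2t$ of the unlabelled bulk, respectively soft-edge, Dyson Brownian motion with initial law $\sigma$. Then $\mathcal T_t$ extends by $W$-continuity to $\mathcal P_e$. For each $\sigma\in\mathcal P_e$, the curve $t\mapsto\mathcal T_t\sigma$ is the unique solution of $\mathsf{EVI}_0$ starting at $\sigma$.*

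The factor $2$ is a normalisation. Inequality (1.1) corresponds to the diffusion part $\Delta$, whereas the Dyson equations are driven by standard Brownian motions.

### 1.3. A general framework

Let $B_r=\{|x|<r\}$ for $r\in\mathbb N$. Let $\mu_r^\eta$ be the conditional law of $\gamma_{B_r}$ under $\mu$ given $\gamma_{B_r^c}=\eta_{B_r^c}$. We write $\nabla$ for the gradient in the particle positions. The standing hypotheses of [S] are the following, for all $r$ and $\mu$-a.e. $\eta$.

- **(CAC)** On each $k$-particle sector, $\mu_r^\eta$ is absolutely continuous with respect to Lebesgue measure.
- **(CC)** The form $\frac12\int|\nabla u|^2\,\mathrm d\mu_r^\eta$, defined on bounded functions of finite energy that are Lipschitz on each sector, is closable in $L^2(\mu_r^\eta)$.

Put
$$d_r(\gamma,\eta)=\inf_{\alpha,\beta\in\Upsilon(\partial B_r)}d(\gamma_{B_r}+\alpha,\ \eta_{B_r}+\beta),\qquad\mathcal C=\bigcup_r\mathrm{Lip}_b(\Upsilon,d_r).$$
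Let $\mathcal E(u)=\frac12\int\Gamma(u)\,\mathrm d\mu$ be the closure of $\frac12\int|\nabla u|^2\,\mathrm d\mu$ on $\mathcal C$. Let $T_t$ be its $L^2(\mu)$-gradient flow:
$$\frac{\mathrm d}{\mathrm dt}\int v\,T_tu\,\mathrm d\mu=-\int\Gamma(T_tu,v)\,\mathrm d\mu,\qquad v\in\mathscr D(\mathcal E),\ t>0.$$
The dual semigroup is $\mathcal T_t(\rho\mu)=(T_t\rho)\mu$.

### 1.4. The main result in full generality

**Assumption 1.1.** The measure $\mu$ has full support, $K\in\mathbb R$, and there is a set $\Theta$ with $\mu(\Theta)=1$ such that:

(a) every configuration at finite $d$-distance from a point of $\Theta$ lies in $\Theta$;

(b) there are probability kernels $p_t(\gamma,\cdot)$, for $\gamma\in\Theta$ and $t>0$, such that $\int u\,\mathrm dp_t(\gamma,\cdot)$ is a version of $T_tu(\gamma)$ for all bounded Borel $u$;

(c) for infinitely many $k$ there are probability measures $\mu^k$ making $(\Upsilon^k,d,\mu^k)$ an $\mathsf{RCD}(K,\infty)$ space, with heat kernel $p^k_t$. For all $\gamma,\zeta\in\Theta$ with $d(\gamma,\zeta)<\infty$, there are $\gamma^{(k)},\zeta^{(k)}\in\Upsilon^k$ with $\limsup_kd(\gamma^{(k)},\zeta^{(k)})\le d(\gamma,\zeta)$ and
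$$p_t^k(\gamma^{(k)},\cdot)\to p_t(\gamma,\cdot),\qquad p_t^k(\zeta^{(k)},\cdot)\to p_t(\zeta,\cdot)\qquad\text{weakly, for all }t>0.$$

We always use the version of $T_tu$ given by (b), and set
$$\sigma p_t=\int p_t(\gamma,\cdot)\,\mathrm d\sigma(\gamma),\qquad I(t)=\int_0^te^{2Ks}\,\mathrm ds.$$
By symmetry of $T_t$, we have $\sigma p_t=\mathcal T_t\sigma$ for $\sigma\ll\mu$.

**Theorem 1.2** (cf. [S, Thms. 1.2, 6.1]). *Suppose (CAC), (CC) and Assumption 1.1. The dual semigroup extends from $\mathscr D(\mathcal H)$ to a semigroup on $\mathcal P_e$ with the following properties, for every $\sigma\in\mathcal P_e$.*

*(a) For all $\nu\in\mathscr D(\mathcal H)$ and $t>0$,*
$$\mathcal H(\mathcal T_t\sigma)+\frac{W(\mathcal T_t\sigma,\nu)^2}{2t}\le\mathcal H(\nu)+\frac{W(\sigma,\nu)^2}{2I(t)}.\tag{1.2}$$
*In particular $\mathcal T_t\sigma\in\mathscr D(\mathcal H)$, and $W(\mathcal T_t\sigma,\nu)<\infty$ whenever $W(\sigma,\nu)<\infty$.*

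*(b) The curve $t\mapsto\mathcal T_t\sigma$ solves $\mathsf{EVI}_K$.*

*(c) Every solution of $\mathsf{EVI}_K$ starting at $\sigma$ equals this curve. The curve starts at $\sigma$ if and only if $\sigma\in\overline{\mathscr D(\mathcal H)}$.*

*(d) One has $\mathcal T_t\sigma=\sigma p_t$ if $\sigma\in\overline{\mathscr D(\mathcal H)}$. The same holds for every other $\sigma$ with $\sigma p_{s+t}=(\sigma p_s)p_t$ for all $s,t>0$.*

**Remark 1.3.** In [S] the extension is defined by $\sigma p_t$, and singular initial laws are handled through the equality $\overline{\mathscr D(\mathcal H)}=\mathcal P_e$ [S, Prop. 5.1]. Whenever that equality holds, Theorem 1.2 gives exactly the statement of [S]. It holds for the Dyson models (Lemma 6.1).

The equality can, however, fail under the hypotheses of the theorem (Example 5.3), so the qualification in (c) is necessary. Outside the closure, (d) says that our extension is that of [S] whenever the latter is a semigroup. We do not know whether Assumption 1.1 alone forces this. Estimate (1.2) holds for $\sigma p_t$ in any case (Proposition 5.1).

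### 1.5. Ideas for proofs

Let $Q_t$ be the Hopf–Lax operator. We use two inequalities:
$$T_t\log u(\gamma)\le\log T_tu(\zeta)+\frac{d(\gamma,\zeta)^2}{4I(t)},\qquad\int e^{Q_t\phi}(T_tu)^2\,\mathrm d\mu\le\int e^\phi u^2\,\mathrm d\mu.$$
The first passes directly from the finite-particle systems to the limit. The second involves no curvature and is proved by completing a square.

Take $u=e^{(h-\phi)/2}$ in both. Optimising over $h$ produces the entropy on the left of (1.2), and optimising over $\phi$ produces the distance. Differentiating (1.2) at $t=0$ gives the EVI.

### 1.6. Comparison with literature

The proof in [S] identifies $\mathcal E$ with a Cheeger energy and establishes Wasserstein contraction, log-Harnack and Bakry–Émery estimates. It then invokes the argument of Erbar–Huesmann [EH15, Thm. 5.10], which adapts the action estimates along regularised curves of Ambrosio–Gigli–Savaré [AGS15]. Of these steps we keep only the passage to the limit in the log-Harnack inequality. The pseudo-distances $d_r$ and Lemmas 3.1 and 3.3 are also from [S], and we include proofs. Suzuki–Yokota [SY26] prove stability of the EVI under inverse limits. This needs measure-preserving projections, which Assumption 1.1 does not provide.

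The closest argument to ours is that of Bobkov–Gentil–Ledoux [BoGL01] and Bakry–Gentil–Ledoux [BGL15, (12)]. They derive from Wang's log-Harnack inequality [Wan10] the estimate (1.2) *without* the distance term on the left. We recover that term from the integrated maximum principle, which goes back to Aronson, Davies and Grigor'yan (see [Gri94]).

Differentiating Hopf–Lax functions along the heat flow is the idea of Kuwada's lemma [GKO13]. The curvature-free half of our argument corresponds to the lower bound on the Schrödinger cost given by its Benamou–Brenier formula (see [GT20]). We have not found this direct passage from log-Harnack to EVI in the literature.

## 2. Preliminaries

Convergence in $W$ implies weak convergence. We also use the following standard results. Measures are Borel probabilities on Polish spaces.

**(P1) Entropy** [DE97, §1.4]. We have
$$\mathcal H(\alpha\mid\beta)=\sup_h\Big\{\int h\,\mathrm d\alpha-\log\int e^h\,\mathrm d\beta\Big\},$$
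where $h$ may range over bounded continuous or over bounded Borel functions. In particular $\mathcal H$ is weakly lower semicontinuous. By Pinsker's inequality, $\mathcal H(\alpha_j\mid\beta)\to0$ implies $\alpha_j\to\beta$ in total variation.

**(P2) Kantorovich duality** [Vil09, Thms. 4.1, 5.10]. For a lower semicontinuous cost $c\ge0$, optimal couplings of $\alpha$ and $\beta$ exist. For finite $c$, the optimal cost is the supremum of $\int\psi\,\mathrm d\beta-\int\phi\,\mathrm d\alpha$ over $\phi,\psi\in C_b$ with $\psi(y)-\phi(x)\le c(x,y)$.

**(P3) Log-Harnack inequality** [AGS15, Lem. 4.6]. On an $\mathsf{RCD}(K,\infty)$ metric measure space, the heat semigroup satisfies
$$P_t\log u(x)\le\log P_tu(y)+\frac{d(x,y)^2}{4I(t)}$$
for all $x,y$ and all $u\in C_b$ with $\inf u>0$.

**(P4) Uniqueness for the EVI** [MS20, Thm. 3.5]. For a proper lower semicontinuous functional on a metric space, two continuous solutions of $\mathsf{EVI}_K$ satisfy
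$$d(x_t,y_t)\le e^{-K(t-s)}d(x_s,y_s),\qquad0<s<t.$$
We apply this to $\mathcal H$ on the set of measures at finite $W$-distance from a given one.

## 3. Partial matching pseudo-distance

**Lemma 3.1.** *Each $d_r$ is a finite, vaguely continuous pseudo-distance, and $d_r\nearrow d$.*

*Proof.* Given a matching of two configurations, delete the pairs with no point in $B_r$ and project the remaining points onto $\bar B_r$. This fixes the points in $B_r$ and does not increase the cost. Hence
$$d_r(\gamma,\eta)=\inf\{d(\gamma',\eta'):\ \gamma'_{B_r}=\gamma_{B_r},\ \eta'_{B_r}=\eta_{B_r}\}.\tag{3.1}$$
So $d_r$ increases with $r$, and $d_r\le d$. It is finite because boundary points can be used to equalise the numbers of particles.

The triangle inequality follows from
$$d(\gamma_{B_r}+\alpha+\alpha',\zeta_{B_r}+\beta+\beta')\le d(\gamma_{B_r}+\alpha,\eta_{B_r}+\beta)+d(\eta_{B_r}+\alpha',\zeta_{B_r}+\beta'),$$
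which is obtained by passing through $\eta_{B_r}+\beta+\alpha'$.

If $\gamma_j\to\gamma$ vaguely, choose a real $R>r$ with $\gamma(\partial B_R)=0$. Then $d_r(\gamma_j,\gamma)\le d((\gamma_j)_{B_R},\gamma_{B_R})\to0$. With the triangle inequality this gives joint continuity.

Finally, suppose $D=\sup_rd_r(\gamma,\eta)<\infty$. For each $r$ choose a matching in (3.1) of cost at most $(D+1/r)^2$. For large $r$, a fixed point of $\gamma$ is matched to one of the finitely many points of $\eta$ within distance $D+1$, and vice versa. Along a diagonal subsequence, the partner of every point is eventually constant. This defines a matching of $\gamma$ and $\eta$, whose cost is at most $D^2$ by Fatou's lemma. ∎

For $\phi\in C_b(\Upsilon)$ and $s>0$, define
$$Q_s^r\phi(\gamma)=\inf_\eta\Big\{\phi(\eta)+\frac{d_r(\gamma,\eta)^2}{2s}\Big\}.$$
Then $\inf\phi\le Q^r_s\phi\le\phi$, and only $\eta$ with $d_r(\gamma,\eta)^2\le2s\operatorname{osc}\phi$ matter in the infimum. Thus $(s,\gamma)\mapsto Q^r_s\phi(\gamma)$ is Lipschitz on $[a,b]\times(\Upsilon,d_r)$ for $0<a<b$. In particular $Q_s^r\phi\in\mathcal C\subset C_b(\Upsilon)$.

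**Corollary 3.2.** *For $\alpha,\beta\in\mathcal P(\Upsilon)$ and $t>0$,*
$$\frac{W(\alpha,\beta)^2}{2t}=\sup_{r\in\mathbb N,\ \phi\in C_b(\Upsilon)}\Big\{\int Q_t^r\phi\,\mathrm d\beta-\int\phi\,\mathrm d\alpha\Big\}.$$
*In particular, $W$ is weakly lower semicontinuous.*

*Proof.* By (P2), the supremum over $\phi$ equals $W_r^2/2t$, where $W_r^2\le W^2$ is the optimal cost for $d_r^2$. Optimal couplings for $d_r^2$ form a tight family; let $\pi$ be a limit point as $r\to\infty$. By Lemma 3.1, $\int d_R^2\,\mathrm d\pi\le\sup_rW_r^2$ for every $R$. Now let $R\to\infty$. ∎

A function $u\in\mathrm{Lip}_b(\Upsilon,d_r)$ depends only on the particles in $B_r$ and is Lipschitz in their positions. By (CAC) and Rademacher's theorem in Euclidean space, it is differentiable at $\mu$-a.e. configuration.

**Lemma 3.3.** *Under (CAC) and (CC), the form $\mathcal E$ is well defined and satisfies:*

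**(F)** *$\mathcal E$ is a conservative strongly local Dirichlet form with square field $\Gamma$, its domain contains $\mathcal C$, and $\Gamma(u)=|\nabla u|^2$ for $u\in\mathcal C$.*

*Proof.* Let $u_j\in\mathcal C$ satisfy $u_j\to0$ and $\nabla u_j\to V$ in mean square. Fix $r$. Along a subsequence, both convergences hold under $\mu_r^\eta$ for a.e. $\eta$. By (CC), the components of $V$ at the particles in $B_r$ vanish. Since $r$ is arbitrary, $V=0$, so the form is closable.

The algebra $\mathcal C$ contains the constants, separates points and is stable under smooth compositions, for which the chain rule holds. The remaining properties are then standard [BH91, Ch. I]. ∎

## 4. Integrated maximum principle and log-Harnack inequality

**Proposition 4.1.** *Suppose (CAC) and (F). For $u,\phi\in C_b(\Upsilon)$, $r\in\mathbb N$ and $t>0$,*
$$\int e^{Q_t^r\phi}(T_tu)^2\,\mathrm d\mu\le\int e^\phi u^2\,\mathrm d\mu.$$

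*Proof.* Put $\xi_s=Q_s^r\phi$. The triangle inequality and $\frac{(a+b)^2}{s+\varepsilon}\le\frac{a^2}s+\frac{b^2}\varepsilon$ give
$$\xi_{s+\varepsilon}(\gamma)\le\xi_s(\gamma')+\frac{d_r(\gamma,\gamma')^2}{2\varepsilon}\qquad\text{for all }\gamma,\gamma'.$$
Fix $s>0$ and a point $\gamma$ at which $\xi_s$ is differentiable. Obtain $\gamma'$ by moving the particles in $B_r$ by $-\varepsilon\nabla\xi_s(\gamma)$. Then $d_r(\gamma,\gamma')\le\varepsilon|\nabla\xi_s(\gamma)|$ and $\xi_s(\gamma')=\xi_s(\gamma)-\varepsilon|\nabla\xi_s(\gamma)|^2+o(\varepsilon)$. Hence
$$\frac{\mathrm d^+}{\mathrm ds}\xi_s\le-\frac12\Gamma(\xi_s)\qquad\mu\text{-a.e.}\tag{4.1}$$

Let $u_s=T_su$ and $F(s)=\int e^{\xi_s}u_s^2\,\mathrm d\mu$. For $s>0$, the function $u_s$ is bounded, lies in $\mathscr D(\mathcal E)$ and is differentiable in $s$ in $L^2(\mu)$. Also $\xi_s$ is locally Lipschitz in $s$, uniformly on $\Upsilon$. So $F$ is continuous. By (4.1), Fatou's lemma and the Leibniz and chain rules,
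$$\begin{aligned}\frac{\mathrm d^+}{\mathrm ds}F(s)&\le-\frac12\int e^{\xi_s}u_s^2\,\Gamma(\xi_s)\,\mathrm d\mu-2\int\Gamma(u_s,e^{\xi_s}u_s)\,\mathrm d\mu\\&=-\frac12\int e^{\xi_s}\Big(u_s^2\Gamma(\xi_s)+4u_s\Gamma(u_s,\xi_s)+4\Gamma(u_s)\Big)\,\mathrm d\mu\ \le\ 0.\end{aligned}$$
The last step is the Cauchy–Schwarz inequality for $\Gamma$. Therefore $F(t)\le F(s)\le\int e^\phi u_s^2\,\mathrm d\mu$ for $0<s<t$. Let $s\downarrow0$. ∎

**Proposition 4.2.** *Assumption 1.1(b) and (c) imply:*

**(LH)** *for all $\gamma,\zeta\in\Theta$, $t>0$ and $u\in C_b(\Upsilon)$ with $\inf u>0$,*
$$T_t\log u(\gamma)\le\log T_tu(\zeta)+\frac{d(\gamma,\zeta)^2}{4I(t)}.$$

*Proof.* We may assume $d(\gamma,\zeta)<\infty$. Apply (P3) on $\Upsilon^k$ at the points $\gamma^{(k)},\zeta^{(k)}$. Since $u$ and $\log u$ are bounded and continuous, we may let $k\to\infty$. ∎

## 5. EVI gradient flows

In Proposition 5.1 and Theorem 5.2 we assume only (CAC), (F), and kernels as in Assumption 1.1(b) that satisfy (LH) on a set $\Theta$ of full measure.

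### 5.1. The integrated inequality

**Proposition 5.1.** *If $\sigma(\Theta)=1$, $\nu\in\mathscr D(\mathcal H)$ and $t>0$, then*
$$\mathcal H(\sigma p_t)+\frac{W(\sigma p_t,\nu)^2}{2t}\le\mathcal H(\nu)+\frac{W(\sigma,\nu)^2}{2I(t)}.$$

*Proof.* Assume $W(\sigma,\nu)<\infty$. Take $h,\phi\in C_b(\Upsilon)$ and $r\in\mathbb N$, and put $u=e^{(h-\phi)/2}$. Integrating twice (LH) against an optimal coupling of $\sigma$ and $\nu$ gives
$$\int(h-\phi)\,\mathrm d(\sigma p_t)\le\int\log\big((T_tu)^2\big)\,\mathrm d\nu+\frac{W(\sigma,\nu)^2}{2I(t)}.$$
By (P1) and Proposition 4.1,
$$\begin{aligned}\int\Big(Q_t^r\phi+\log\big((T_tu)^2\big)\Big)\,\mathrm d\nu&\le\mathcal H(\nu)+\log\int e^{Q_t^r\phi}(T_tu)^2\,\mathrm d\mu\\&\le\mathcal H(\nu)+\log\int e^h\,\mathrm d\mu.\end{aligned}$$
Adding the two inequalities,
$$\Big[\int h\,\mathrm d(\sigma p_t)-\log\int e^h\,\mathrm d\mu\Big]+\Big[\int Q_t^r\phi\,\mathrm d\nu-\int\phi\,\mathrm d(\sigma p_t)\Big]\le\mathcal H(\nu)+\frac{W(\sigma,\nu)^2}{2I(t)}.$$
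Take the supremum over $h$ by (P1), and over $(r,\phi)$ by Corollary 3.2. ∎

### 5.2. Evolution variational inequality

By Lemma 3.3 and Proposition 4.2, the next result contains Theorem 1.2.

**Theorem 5.2.** *Suppose in addition that either Assumption 1.1(a) holds or $\overline{\mathscr D(\mathcal H)}=\mathcal P_e$. Then the conclusions of Theorem 1.2 hold. In the second case, (d) is asserted for $\sigma$ with $\sigma(\Theta)=1$.*

*Proof.* Under Assumption 1.1(a), every $\sigma\in\mathcal P_e$ is concentrated on $\Theta$, because it has a finite-cost coupling with some $\nu\ll\mu$.

*The extension and (a).* On $\mathscr D(\mathcal H)$, part (a) is Proposition 5.1. For $\sigma\in\mathcal P_e\setminus\mathscr D(\mathcal H)$, choose $\sigma^j\in\mathscr D(\mathcal H)$ with
$$\limsup_jW(\sigma^j,\nu)\le W(\sigma,\nu)\qquad\text{for all }\nu\in\mathscr D(\mathcal H).$$
If $\sigma\in\overline{\mathscr D(\mathcal H)}$, take $\sigma^j\to\sigma$ in $W$. Otherwise take $\sigma^j=\sigma p_{1/j}$, which works by Proposition 5.1.

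For each $t>0$, the entropies $\mathcal H(\mathcal T_t\sigma^j)$ are bounded by (1.2), so the densities are uniformly integrable. Along a diagonal subsequence they converge weakly in $L^1(\mu)$ for $t=1,\frac12,\frac13,\dots$. They then converge for all $t>0$, since each $T_s$ is bounded on $L^1(\mu)$. Call the limit $\mathcal T_t\sigma$. The identity $\mathcal T_{t+s}\sigma=\mathcal T_s\mathcal T_t\sigma$ passes to the limit, and so does (1.2), by lower semicontinuity.

*(b).* Write $\sigma_t=\mathcal T_t\sigma$. Apply (1.2) to the initial law $\sigma_t$ over a time $s$:
$$\frac{W(\sigma_{t+s},\nu)^2-W(\sigma_t,\nu)^2}{2s}+\frac12\Big(\frac1s-\frac1{I(s)}\Big)W(\sigma_t,\nu)^2\le\mathcal H(\nu)-\mathcal H(\sigma_{t+s}).$$
The choice $\nu=\sigma_t$ shows that $\mathcal H(\sigma_t)$ is non-increasing and that $W(\sigma_{t+s},\sigma_t)^2\le2s\mathcal H(\sigma_t)$. So the curve is continuous on $(0,\infty)$.

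As $s\downarrow0$, we have $\liminf\mathcal H(\sigma_{t+s})\ge\mathcal H(\sigma_t)$ and $\frac1s-\frac1{I(s)}\to K$. This gives (1.1).

*(c).* By (1.2), $\limsup_{t\downarrow0}W(\sigma_t,\nu)\le W(\sigma,\nu)$. Hence
$$\limsup_{t\downarrow0}W(\sigma_t,\sigma)\le2\inf_{\nu\in\mathscr D(\mathcal H)}W(\sigma,\nu),$$
so the curve starts at $\sigma$ when $\sigma\in\overline{\mathscr D(\mathcal H)}$. Conversely, if some solution starts at $\sigma$, then $\sigma\in\overline{\mathscr D(\mathcal H)}$. By (P4) with $s\downarrow0$, that solution equals $(\sigma_t)$. The same argument shows that $\mathcal T_t$ is $e^{-Kt}$-Lipschitz on $\overline{\mathscr D(\mathcal H)}$.

*(d).* Suppose $\sigma^j\to\sigma$ in $W$ and $\sigma(\Theta)=1$. Integrating (LH) and using Jensen's inequality and (P1), we obtain
$$\mathcal H(\sigma^jp_t\mid\sigma p_t)\le\frac{W(\sigma^j,\sigma)^2}{4I(t)}\to0.$$
So $\mathcal T_t\sigma^j\to\sigma p_t$ in total variation.

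In the remaining case, the semigroup identity gives $\mathcal T_t\sigma^j=\mathcal T_{1/j}(\sigma p_t)$. This tends to $\sigma p_t$ by strong continuity of $T_s$ on $L^1(\mu)$. ∎

The following example justifies Remark 1.3. It is not used in any proof.

**Example 5.3.** Let $n=1$, and let $\Theta$ be the set of finite configurations. For $m\ne1$, let $\mu_m$ be the law of $m$ independent standard Gaussian points. Let $\mu_1$ be the law of one such point conditioned to be negative. Put $\mu=\sum_{m\ge0}2^{-m-1}\mu_m$.

This measure has full support, because finite configurations with at least two points are dense. Its conditional densities are smooth and positive on open sets and vanish elsewhere, so (CAC) and (CC) hold.

Every compactly supported Lipschitz $f\ge0$ on $\Upsilon^m$, extended by zero, lies in $\mathscr D(\mathcal E)$. Indeed, it is the decreasing limit of the equi-Lipschitz functions $\max_{\eta\in\operatorname{supp}f}(f(\eta)-\mathrm{Lip}(f)\,d_r(\cdot,\eta))^+\in\mathcal C$. So $T_t$ acts on $\Upsilon^m$ as the Ornstein–Uhlenbeck semigroup, reflected at $0$ when $m=1$. Let $p_t$ be its kernel, with a single particle at $x>0$ started from $0$.

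Take $\mu^k\propto\exp\big(-\frac12\sum_ix_i^2-k(\max_ix_i)^+\big)$. The potential is $1$-convex on the convex chamber $\{x_1\le\dots\le x_k\}$, so $\mathsf{RCD}(1,\infty)$ holds. For $\gamma\in\Upsilon^m$, form $\gamma^{(k)}$ by adding $k-m$ points, placed at $k^2$ if $m\ne1$ and at $-k^2$ if $m=1$.

The extra drift has size at most $k$ and acts only on the rightmost point. On bounded time intervals, with probability tending to one, the added points therefore stay at distance of order $k^2$. The original points do not feel the extra drift if $m\neq1$. If $m=1$, it is the usual penalisation approximating reflection. Thus Assumption 1.1 holds with $K=1$.

The Dirac mass at the configuration $\delta_1$ is at finite distance from $\mu_1\in\mathscr D(\mathcal H)$, but at distance at least $1$ from every element of $\mathscr D(\mathcal H)$.

## 6. Verifications for $\mathsf{sine}_2$ and $\mathsf{Airy}_2$

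### 6.1. Density of the entropy domain

Let $\kappa_r(\omega,\cdot)$ be the conditional law of $\mu$ given $\omega_{B_r^c}$ and $\omega(B_r)$. Resampling inside a ball, as below, is the idea of [EH15, Lem. 5.1] and [S, Prop. 5.1].

**Lemma 6.1.** *Suppose that, along a sequence $r_j\to\infty$ and for $\mu$-a.e. $\omega$, the law $\kappa_{r_j}(\omega,\cdot)$ charges every non-empty open set of positions of the particles in $B_{r_j}$. Then $\overline{\mathscr D(\mathcal H)}=\mathcal P_e$.*

*Proof.* Let $\sigma\in\mathcal P_e$ and $\varepsilon>0$. Take random configurations $\gamma\sim\sigma$ and $\omega\sim\nu\in\mathscr D(\mathcal H)$ with $\mathbb E\,d(\gamma,\omega)^2<\infty$. Put $\kappa=\sum_{j\ge1}2^{-j}\kappa_{r_j}$, so that $\mu\kappa=\mu$.

Moving finitely many points of $\omega$ to their partners brings it within $\varepsilon/2$ of $\gamma$. Hence $\kappa(\omega,\cdot)$ almost surely charges the ball $\{d(\cdot,\gamma)<\varepsilon\}$. Sample $\xi$ from $\kappa(\omega,\cdot)$ conditioned on this ball. Its law is absolutely continuous with respect to $\nu\kappa\ll\mu$; call it $g\mu$.

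Set $\xi_M=\xi$ if $g(\xi)\le M$, and $\xi_M=\omega$ otherwise. The law of $\xi_M$ is at most $M\mu+\nu$, so it has finite entropy. By dominated convergence, $\limsup_{M\to\infty}\mathbb E\,d(\xi_M,\gamma)^2\le\varepsilon^2$. ∎

### 6.2. Proof of Theorem A

We use the following published facts for $\mu=\mathsf{sine}_2$ and $\mu=\mathsf{Airy}_2$.

**(i)** The measure $\mu$ is quasi-Gibbs with logarithmic interaction [Osa13, Thm. 2.2], [OT24, Thm. 4.7]. In particular, along a sequence of radii, $\kappa_r(\omega,\cdot)$ has a Lebesgue density that is positive off the diagonals.

**(ii)** There are a set $\Theta$ of full measure and deterministic functions $a_N(t)$ such that every $\gamma\in\Theta$ has the following properties. First, $N_L:=\gamma([-L,L])=O(L^{3/2})$. Second, the finite Dyson model started from $\gamma_{[-L,L]}$ and translated by $a_{N_L}(t)$ converges in law, as $L\to\infty$, to a process $(\Xi_t,\mathbb P^\gamma)$.

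For $\mathsf{sine}_2$ this is [KT11, Prop. 2.2], with $a_N=0$. For $\mathsf{Airy}_2$ it is [KT11, Prop. 2.5], applied with $\hat\rho^N$ equal to the rightmost portion of mass $N$ of $\hat\rho(x)=\pi^{-1}\sqrt{-x}\,\mathbf 1_{x<0}$. The tail condition there follows by integration by parts from the almost sure bound $\gamma([-L,\infty))=\int_{-L}^0\hat\rho+O(L^\epsilon)$ with $\epsilon<1$ [OT16, §2].

**(iii)** The kernels $\mathbb P^\gamma(\Xi_t\in\cdot)$ represent the semigroup of the unlabelled infinite Dyson Brownian motion. Its Dirichlet form is the closure of $\frac12\int|\nabla u|^2\,\mathrm d\mu$ on smooth local functions of finite norm [KT11, Thms. 2.6, 2.8], [OT16, Thm. 2.2].

We apply Theorem 5.2 to this form, with $K=0$ and $p_t(\gamma,\cdot)=\mathbb P^\gamma(\Xi_{2t}\in\cdot)$. Fact (i) gives (CAC) and, by Lemma 6.1, $\overline{\mathscr D(\mathcal H)}=\mathcal P_e$.

*Verification of (F).* For $u\in\mathcal C$, put $u_\varepsilon(\sum_i\delta_{x_i})=\mathbb E\,u(\sum_i\delta_{x_i+\varepsilon Z_i})$, where the $Z_i$ are i.i.d. with a smooth compactly supported density. Then $u_\varepsilon$ is smooth and local, with $|u_\varepsilon|\le\sup|u|$ and $|\nabla u_\varepsilon|\le\mathrm{Lip}_d(u)$. By (CAC), $u_\varepsilon\to u$ and $\nabla u_\varepsilon\to\nabla u$ almost everywhere. So $u$ lies in the domain and $\Gamma(u)=|\nabla u|^2$.

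*Verification of (LH).* At time $2t$, the finite Dyson model started from $x\in\mathbb R^N$ is the spectrum of $\operatorname{diag}(x)+\sqrt{2t}\,G$. Here $G$ is a standard Gaussian vector in the Euclidean space of Hermitian matrices [Dys62]. The relative entropy of the matrix laws for $x$ and $y$ is $|x-y|^2/4t$. By (P1), the finite model and its translates satisfy (LH) with $K=0$.

Now let $(x_i,y_i)$ be a matching of $\gamma,\zeta\in\Theta$ with cost $D^2<\infty$. Call $L$ *bad* if, for some $i$, exactly one of $x_i,y_i$ lies in $[-L,L]$. By Cauchy–Schwarz, the bad values in $[0,R]$ have measure at most
$$\sum_{|x_i|\le R+D}|x_i-y_i|\le D\,\gamma([-R-D,R+D])^{1/2}=O(R^{3/4}).$$
So there are arbitrarily large $L$ that are not bad. For these, $\gamma_{[-L,L]}$ and $\zeta_{[-L,L]}$ have the same number of points and are at distance at most $D$. Let $L\to\infty$ along such values, using (ii), and then let $D\downarrow d(\gamma,\zeta)$. This gives (LH), and Theorem 5.2 yields Theorem A. ∎
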